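\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zb}{\overline{\mathbb Z}_+}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\tp}{\widetilde p}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{\textsc{Theorem}}
\newtheorem{defi}{\textsc{Definition}}
\newtheorem{lem}{\textsc{Lemma}}
\newtheorem{cor}{\textsc{Corollary}}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{Canonical correlations for dependent random probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve Lancaster's problem for pairs of random probability measures whose common margin is any prior with full support and non-atomic mean. Every canonically correlated pair is obtained by sampling a random number $M\le\infty$ of observations from the first measure and drawing the second from the posterior. For a Dirichlet process the law of $M$ is arbitrary. For any other species sampling model $M$ must lie in $\{0,1,\infty\}$, and for all remaining priors in $\{0,\infty\}$. We then determine all stationary Markov processes with canonical autocorrelations. When the finite-dimensional distributions of the prior have positive densities, these are exactly the reversible processes whose projection on every finite partition is Markov. The Fleming--Viot process is the only diffusion among them, but its subordinates do not exhaust the class.
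\end{abstract}

\section{Introduction}

Let $\pi$ be a probability measure on $\mathbb R^d$ with a complete system $\{Q_{\bm n}\}$ of orthonormal polynomials. Following Lancaster \cite{L58}, two random vectors $\bm X$ and $\bm Y$ with law $\pi$ are called canonically correlated if
\begin{equation}\label{eq:cc}
\E[Q_{\bm n}(\bm X)Q_{\bm k}(\bm Y)]=\rho_{\bm n}\,\delta_{\bm n,\bm k}.
\end{equation}
Lancaster's problem asks for all joint laws with this property. Its dynamic version, due to Bochner \cite{B54}, asks for all Markov processes having the $Q_{\bm n}$ as eigenfunctions. Classical solutions include those of Griffiths \cite{G69} for gamma margins and of Gasper \cite{Ga72} for a range of beta margins. Span\`o and Lijoi \cite{SL16} posed both problems for random measures, by requiring \eqref{eq:cc} of all finite-dimensional distributions. They treated gamma completely random measures, where they describe the pairs through a random directing kernel and the Markov processes as subordinated Dawson--Watanabe diffusions.

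In Bayesian nonparametrics and population genetics the objects of main interest are random \emph{probability} measures, above all the Dirichlet process \cite{F73}. Their increments are dependent, and much less is known. Extensions of Gasper's approach to the simplex \cite{GS13,BM20} require restrictions on the parameters, and Griffiths and Span\`o \cite{GS13} point out that such restrictions obstruct the passage to infinite dimensions. They also show that, for every probability distribution $(q_m)$ on the nonnegative integers, the sequence
\begin{equation}\label{eq:mix}
\rho_n=\sum_m q_m\,\frac{m(m-1)\cdots(m-n+1)}{(c+m)(c+m+1)\cdots(c+m+n-1)}
\end{equation}
is admissible for every Dirichlet distribution with total parameter $c$, where $n$ is the total degree. They obtain a converse under additional conditions on $\rho$. To our knowledge, no characterisation has been available for the Dirichlet process, or for other nonparametric priors.

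We solve both problems for every prior with full support and non-atomic mean. Let $\Xc$ be a Polish space, let $\tp$ be a random probability measure on $\Xc$ with law $\Pi$, and put $P_0=\E\tp$. Sets that differ by a $P_0$-null set are identified. A \emph{partition} is an ordered measurable partition $\Ac=(A_0,\dots,A_d)$ of $\Xc$, with $d=d(\Ac)\ge1$ and $P_0(A_i)>0$ for all $i$. The vector $\tp(\Ac)=(\tp(A_0),\dots,\tp(A_d))$ lies in the simplex $\Delta_d=\{\bm x\in\mathbb R_+^{d+1}:\sum x_i=1\}$. Our standing assumption is:
\begin{itemize}
\item[(S)] $P_0$ is non-atomic and, for every partition $\Ac$, the law of $\tp(\Ac)$ has support $\Delta_{d(\Ac)}$.
\end{itemize}
Recall that $\Pi$ is a \emph{species sampling model} if
\begin{equation}\label{eq:ssm}
\tp\overset d=\sum_{j\ge1}W_j\delta_{Z_j}+\Big(1-\sum_{j\ge1}W_j\Big)P_0,
\end{equation}
where $W_j\ge0$, $\sum W_j\le1$, and the $Z_j$ are iid with law $P_0$ and independent of $(W_j)$. The Dirichlet and Pitman--Yor processes are examples.

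Any prior can be coupled with itself by drawing $m$ observations from $\tp_1\sim\Pi$ and then drawing $\tp_2$ from the posterior. The value $m=0$ gives independence, and $m=\infty$ gives $\tp_2=\tp_1$. Our main result, Theorem~\ref{thm:main}, states that the canonically correlated pairs are exactly the mixtures of these couplings over $m\in I(\Pi)$, where
\begin{equation}\label{eq:I}
I(\Pi)=\begin{cases}
\{0,1,2,\dots,\infty\}&\text{if $\Pi$ is a Dirichlet process},\\
\{0,1,\infty\}&\text{if $\Pi$ is any other species sampling model},\\
\{0,\infty\}&\text{otherwise}.
\end{cases}
\end{equation}
The mixing distribution is unique. Thus \eqref{eq:mix}, with $m=\infty$ allowed, lists all canonical correlations of the Dirichlet process. Moreover, the existence of one canonically correlated pair with $\rho_2\ne\rho_3$ forces the margin to be a Dirichlet process.

When the vectors $\tp(\Ac)$ have positive densities, the result can be stated without polynomials. Canonical correlation then means that $\tp_2(\Ac)$ depends on $\tp_1$ only through $\tp_1(\Ac)$, and vice versa (Theorem~\ref{thm:local}). In continuous time this yields all reversible processes that remain Markov however the types are merged (Theorem~\ref{thm:markov} and Corollary~\ref{cor:lump}). The reversibility theorems of \cite{LSY99,LLXZ13} start from a Fleming--Viot or $\Xi$-Fleming--Viot generator. Here the form of the generator and that of the stationary law are both conclusions.

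Section~2 recalls the posterior couplings of Dirichlet vectors, and Section~3 shows that only their mixtures survive in unbounded dimension. Section~4 proves the main theorem. Section~5 gives examples, and Section~6 deals with Markov processes.

\section{Canonical correlations for Dirichlet random vectors}

Let $D_{\bm\alpha}$ be the Dirichlet distribution on $\Delta_d$ with parameter $\bm\alpha\in(0,\infty)^{d+1}$, and put $c=|\bm\alpha|=\sum\alpha_i$. Let $\Pc_n\subset L^2(D_{\bm\alpha})$ be the space of polynomials of degree at most $n$, with $\Pc_{-1}=\{0\}$, and let $\Hc_n=\Pc_n\ominus\Pc_{n-1}$. A pair $(\bm X,\bm Y)$ with margins $D_{\bm\alpha}$ is determined in law by its operator $Tf(\bm X)=\E[f(\bm Y)\mid\bm X]$. We call $(\rho_n)_{n\ge0}$ \emph{$\bm\alpha$-admissible} if, for some such pair, $T=\rho_n\Id$ on $\Hc_n$ for every $n$. These are the Jacobi positive-definite sequences of \cite{GS13}. The basic examples come from a Gibbs sampler, see \cite{DKSC08,GS13}.

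\medskip
\textsc{Algorithm A.1}
\begin{enumerate}
\item[\texttt{(0)}] Fix $m\in\Z_+$.
\item[\texttt{(i)}] Draw $\bm X$ from $D_{\bm\alpha}$.
\item[\texttt{(ii)}] Draw $\bm N$ from the multinomial distribution with parameters $(m,\bm X)$.
\item[\texttt{(iii)}] Draw $\bm Y$ from $D_{\bm\alpha+\bm N}$.
\end{enumerate}

Write $T_m$ for the operator of this pair and set $T_\infty=\Id$. Let $\Zb=\Z_+\cup\{\infty\}$ be the one-point compactification of $\Z_+$. With $(a)_n$ and $a_{[n]}$ denoting rising and falling factorials, put
\[
r_n(m)=\frac{m_{[n]}}{(c+m)_n}\quad(m\in\Z_+),\qquad r_n(\infty)=1.
\]

\begin{lem}[{\cite[Section 2]{GS13}}]\label{lem:gibbs}
The pair produced by Algorithm A.1 has density
\begin{equation}\label{eq:xi}
\xi_m(\bm x,\bm y)=m!\,(c)_m\sum_{l_0+\dots+l_d=m}\ \prod_{i=0}^d\frac{(x_iy_i)^{l_i}}{l_i!\,(\alpha_i)_{l_i}}
\end{equation}
with respect to $D_{\bm\alpha}\otimes D_{\bm\alpha}$, and $T_m=r_n(m)\Id$ on $\Hc_n$.
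\end{lem}

\begin{proof}
Summing over the values of $\bm N$ gives \eqref{eq:xi}. This kernel is symmetric, so $T_m$ is self-adjoint. For a monomial $\bm x^{\bm n}$ of degree $n$,
\[
T_m\bm x^{\bm n}=\frac{\E\big[\prod_i(\alpha_i+N_i)_{n_i}\mid\bm X=\bm x\big]}{(c+m)_n}\equiv r_n(m)\,\bm x^{\bm n}\pmod{\Pc_{n-1}},
\]
by the factorial moments of the multinomial law. Hence $T_m$ preserves every $\Pc_n$. Being self-adjoint, it preserves $\Hc_n$ and equals $r_n(m)\Id$ there.
\end{proof}

In Section~6 we also need the functions
\[
g_n(m)=(c+m)(1-r_n(m))\quad(m\in\Z_+),\qquad g_n(\infty)=n(n+c-1).
\]
Since $r_n(m)=\prod_{j<n}\{1-(c+2j)/(c+m+j)\}$, both $r_n$ and $g_n$ are continuous on $\Zb$. Note that $g_1\equiv c$.

\begin{lem}\label{lem:det}
A finite measure on $\Zb$ is determined by the integrals of $r_n$, $n\ge0$, and also by those of $g_n$, $n\ge1$.
\end{lem}

\begin{proof}
The rational function $r_n$ has simple poles exactly at $-c,\dots,-c-n+1$. So the $r_n$ have the same span as $1$ and the functions $(m+b+j)^{-1}$, $j\ge0$, with $b=c$. It follows that the $g_n$ have this span with $b=c+1$. If a finite signed measure $s$ annihilates such a family, then
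\[
\int_0^1t^j\,t^{b-1}\sum_{m<\infty}s(\{m\})\,t^m\,dt=0,\qquad j\ge0.
\]
Hence $s(\{m\})=0$ for all finite $m$. The total mass of $s$ is zero, so $s=0$.
\end{proof}

\section{Canonical correlations for Dirichlet measures of unbounded dimension}

In a fixed dimension there are many admissible sequences other than \eqref{eq:mix}. For example, the reproducing kernel of $\Hc_n$ is bounded, so a small negative multiple of it can be added to the density $1$. The next theorem shows that all these further sequences disappear as the dimension grows, whatever the shape of $\bm\alpha$. It is a counterpart for simplices of Schoenberg's theorem on spheres of all dimensions \cite{S42}.

\begin{thm}\label{thm:alld}
Let $c>0$. For a real sequence $(\rho_n)_{n\ge0}$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\rho$ is $\bm\alpha$-admissible for every $\bm\alpha$ with $|\bm\alpha|=c$.
\item[(b)] There are vectors $\bm\alpha$ of arbitrarily large dimension, with $|\bm\alpha|=c$, for which $\rho$ is $\bm\alpha$-admissible.
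\item[(c)] There is a probability distribution $q$ on $\Zb$ with $\rho_n=\sum_{m\in\Zb}q_mr_n(m)$ for all $n$.
\end{enumerate}
The distribution $q$ is unique.
\end{thm}

\begin{proof}
Lemma~\ref{lem:gibbs} shows that (c) implies (a), which implies (b). Uniqueness follows from Lemma~\ref{lem:det}.

Assume (b) and fix $N\in\Z_+$. We have $r_n(m)=0$ for $n>m$ and $r_m(m)>0$. So there are unique real numbers $a_0^{(N)},\dots,a_N^{(N)}$ such that
\begin{equation}\label{eq:aN}
\rho_n\,r_n(N)=\sum_{m=0}^Na_m^{(N)}r_n(m),\qquad n\ge0.
\end{equation}
They depend on $\bm\alpha$ only through $c$, and the case $n=0$ shows that they sum to one. We claim that they are nonnegative.

Let $\rho$ be $\bm\alpha$-admissible, with operator $T$. By \eqref{eq:aN}, $TT_N=\sum_ma_m^{(N)}T_m$. The left-hand side preserves positivity and the right-hand side has a continuous kernel. Therefore
\begin{equation}\label{eq:pos}
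\sum_{m=0}^Na_m^{(N)}\xi_m(\bm x,\bm y)\ge0\qquad\text{for all }\bm x,\bm y\in\Delta_d.
\end{equation}
Fix $k\in\{0,\dots,N\}$ and $u>0$, and let $d\to\infty$ along the vectors in (b). Label the coordinates so that $\alpha_1,\dots,\alpha_k$ are the $k$ smallest. Their sum is at most $kc/(d+1)$, so they tend to zero. For large $d$ we may thus define $\bm x,\bm y\in\Delta_d$ by
\[
x_i=y_i=\sqrt{u\alpha_i}\quad(1\le i\le k),\qquad x_0=y_{k+1}=1-\sum_{i=1}^k\sqrt{u\alpha_i},
\]
with all other coordinates zero. Then $x_iy_i=0$ unless $1\le i\le k$. The ratio $\alpha_i^l/(\alpha_i)_l$ equals $1$ for $l\le1$ and tends to $0$ for $l\ge2$. Hence
\[
\xi_m(\bm x,\bm y)=m!\,(c)_m\sum_{l_1+\dots+l_k=m}\ \prod_{i=1}^k\frac{u^{l_i}\alpha_i^{l_i}}{l_i!\,(\alpha_i)_{l_i}}\longrightarrow(c)_m\,k_{[m]}\,u^m.
\]
By \eqref{eq:pos}, $\sum_{m=0}^ka_m^{(N)}(c)_mk_{[m]}u^m\ge0$ for every $u>0$. Letting $u\to\infty$ gives $a_k^{(N)}\ge0$, as claimed.

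The $a^{(N)}$ are thus probability distributions on the compact space $\Zb$. Let $q$ be a weak limit point as $N\to\infty$. Since $r_n$ is continuous and $r_n(N)\to1$, (c) follows from \eqref{eq:aN}.
\end{proof}

\begin{rmk}
The spaces $\Hc_n$ attached to the partitions of $\Xc$ generate the $n$th chaos of the Dirichlet process \cite{P08}. Theorem~\ref{thm:alld} therefore identifies all Markov operators that are scalar on each chaos. This holds for any base measure with infinite support, atomic or not. A similar discrete set of extreme points occurs for Gibbs partitions of negative type \cite{GP06}.
\end{rmk}

\section{Dependent random probability measures}

From now on $\Pi$ is any prior satisfying (S). For a partition $\Ac$ we write $x_i=\tp(A_i)$. Let $L^2(\Ac)\subset L^2(\Pi)$ be the space of functions of $\tp(\Ac)$, and let $E_\Ac$ be the conditional expectation onto it. The union of these spaces is dense in $L^2(\Pi)$. Define the subspaces $\Pc_n(\Ac)$ and $\Hc_n(\Ac)$ as in Section~2. We shall often use the following consequence of (S): a polynomial identity or weak inequality that holds almost surely holds on the whole simplex.

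Order the monomials $\bm x^{\bm n}=x_1^{n_1}\cdots x_d^{n_d}$ by increasing total degree. Break ties by increasing $n_d$, then by increasing $n_{d-1}$, and so on. The Gram--Schmidt procedure gives an orthonormal basis $\{Q_{\bm n}^\Ac\}$ of $L^2(\Ac)$. For Dirichlet margins these are the usual Jacobi polynomials on the simplex. Applied to independent gamma coordinates, the procedure gives the products of Laguerre polynomials used in \cite[Definition~1]{SL16}. That definition therefore carries over as follows.

\begin{defi}\label{def:cc}
A pair $(\tp_1,\tp_2)$ with both margins $\Pi$ is \emph{in canonical correlation} if, for every partition $\Ac$, there are numbers $\rho_{\bm n}(\Ac)$ such that
\[
\E\big[Q_{\bm n}^\Ac(\tp_1)\,Q_{\bm k}^\Ac(\tp_2)\big]=\rho_{\bm n}(\Ac)\,\delta_{\bm n,\bm k},\qquad\bm n,\bm k\in\Z_+^{d(\Ac)}.
\]
\end{defi}

The law of a pair is determined by its operator $TF(\tp_1)=\E[F(\tp_2)\mid\tp_1]$ on $L^2(\Pi)$. Let $T_\Ac$ be the restriction of $E_\Ac T$ to $L^2(\Ac)$. It does not depend on the order of the cells. Definition~\ref{def:cc} says that $T_\Ac Q_{\bm n}^\Ac=\rho_{\bm n}(\Ac)Q_{\bm n}^\Ac$. In that case every $T_\Ac$ is self-adjoint, and hence so is $T$.

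\subsection{The correlation sequence}

In this subsection $(\tp_1,\tp_2)$ is in canonical correlation. We show that the whole array $\rho_{\bm n}(\Ac)$ reduces to one monotone sequence.

\begin{lem}\label{lem:degree}
The number $\rho_{\bm n}(\Ac)$ depends on $\bm n$ only through $n=|\bm n|$. It has the same value $\rho_n$ for all partitions with $d(\Ac)\ge n$.
\end{lem}

\begin{proof}
The polynomial $T_\Ac\bm x^{\bm n}$ equals $\rho_{\bm n}(\Ac)\bm x^{\bm n}$ plus a combination of earlier monomials. So any monomial $\bm x^{\bm k}$ of degree $n$ occurring in it has $k_d\le n_d$. Permuting $A_1,\dots,A_d$ gives $k_i\le n_i$ for every $i$, that is, $\bm k=\bm n$. Thus $T_\Ac\bm x^{\bm n}\equiv\rho_{\bm n}(\Ac)\bm x^{\bm n}$ modulo $\Pc_{n-1}(\Ac)$. Exchanging $A_0$ and $A_1$ shows that $x_0^n$ is also an eigenvector modulo $\Pc_{n-1}(\Ac)$. Every monomial of degree $n$ occurs in $x_0^n=(1-x_1-\dots-x_d)^n$. Hence all $\rho_{\bm n}(\Ac)$ with $|\bm n|=n$ have a common value $\rho_n(\Ac)$.

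Now let $d=d(\Bc)\ge n\ge1$, and obtain $\Ac$ by splitting one cell of $\Bc$ in two. Then
\[
\dim\Pc_n(\Bc)=\binom{d+n}{n}>\binom{d+n}{n-1}=\dim\Pc_{n-1}(\Ac).
\]
So some nonzero $f\in\Pc_n(\Bc)$ is orthogonal to $\Pc_{n-1}(\Ac)$. It lies in both $\Hc_n(\Ac)$ and $\Hc_n(\Bc)$, whence $\rho_n(\Ac)\|f\|^2=\langle f,Tf\rangle=\rho_n(\Bc)\|f\|^2$. Any two partitions have a common refinement, and the second assertion follows.
\end{proof}

\begin{lem}\label{lem:mono}
We have $1=\rho_0\ge\rho_1\ge\rho_2\ge\dots\ge0$. If $\rho_n=\rho_{n+1}$ for some $n\ge1$, then $\rho_j=\rho_n$ for all $j\ge n$.
\end{lem}

\begin{proof}
We represent $\rho_n$ as a limiting probability that $n$ draws fall in distinct small cells. Fix $N\ge1$. For $0<\ep<1/N$ choose a partition $\Ac_\ep=(A_0,\dots,A_N)$ with $P_0(A_i)=\ep$ for $i\ge1$. For $S\subset\{1,\dots,N\}$ of size $n\ge1$, put $x^S=\prod_{i\in S}x_i$ and $h_\ep=T_{\Ac_\ep}x^S$. Then $h_\ep-\rho_nx^S$ has degree less than $n$, and on $\Delta_N$
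\[
0\le h_\ep\le T_{\Ac_\ep}x_i=\rho_1x_i+(1-\rho_1)\ep,\qquad i\in S.
\]
The $h_\ep$ are bounded in a finite-dimensional space of polynomials in $x_1,\dots,x_N$. Any limit point as $\ep\to0$ vanishes on the faces $x_i=0$, $i\in S$. It is therefore divisible by $x^S$, and so equals $\rho_nx^S$. Thus $h_\ep\to\rho_nx^S$.

Let $\bm x^*=(0,1/N,\dots,1/N)$. The functional $f\mapsto(T_{\Ac_\ep}f)(\bm x^*)$ on polynomials maps $1$ to $1$ and is nonnegative when $f\ge0$ on $\Delta_N$. It is therefore given by a probability measure on $\Delta_N$. Let the law of $\bm Y$ be a weak limit point of these measures as $\ep\to0$. Then $\E\prod_{i\in S}Y_i=\rho_nN^{-n}$. Put
\[
U_n=n!\sum_{S\subset\{1,\dots,N\},\ |S|=n}\ \prod_{i\in S}Y_i,\qquad\text{so that}\qquad\E U_n=\rho_n\frac{N_{[n]}}{N^n}.
\]
Given $\bm Y$, $U_n$ is the probability that $n$ independent draws from the distribution $\bm Y$ on $\{0,\dots,N\}$ are distinct and nonzero. We have
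\begin{equation}\label{eq:U}
\begin{gathered}
1=U_0\ge U_1\ge\dots\ge0,\qquad U_{n-1}U_{n+1}\le U_n^2\quad(n\ge1),\\
1-U_n\le\tbinom n2(1-U_2)\quad(n\ge2).
\end{gathered}
\end{equation}
The second relation follows from Newton's inequalities for elementary symmetric polynomials. The third is a union bound over pairs of draws.

The relations \eqref{eq:U} define a compact subset of $[0,1]^{\Z_+}$. Taking a weak limit point as $N\to\infty$, we obtain a random sequence $(U_n)$ that satisfies \eqref{eq:U} and has $\E U_n=\rho_n$ for all $n$. This proves the first assertion.

If $\rho_n=\rho_{n+1}$ with $n\ge1$, then $U_n=U_{n+1}$ almost surely. On $\{U_n=0\}$ all later terms vanish. On $\{U_n>0\}$ the ratios $U_{j+1}/U_j$, $0\le j\le n$, are nonincreasing and at most one, and the last equals one. So $U_2=1$ there, and \eqref{eq:U} gives $U_j=1$ for all $j$. In both cases $U_j=U_n$ for $j\ge n$.
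\end{proof}

\begin{lem}\label{lem:eigen}
For every partition $\Bc$ and every $n$, $T=\rho_n\Id$ on $\Hc_n(\Bc)$.
\end{lem}

\begin{proof}
Let $f\in\Hc_n(\Bc)$, and suppose first that $d(\Bc)\ge n$. For a refinement $\Ac$ of $\Bc$ write $f=\sum_{k\le n}f_k$ with $f_k\in\Hc_k(\Ac)$. Computing $\langle f,Tf\rangle$ in each of the two partitions gives
\[
\sum_{k\le n}(\rho_k-\rho_n)\|f_k\|^2=0.
\]
By Lemma~\ref{lem:mono} all terms are nonnegative, so all vanish. Hence $E_\Ac Tf=\rho_nf$. This holds for every refinement $\Ac$, so $Tf=\rho_nf$.

For general $\Bc$, form $\Ac'$ by splitting only $B_0$ into $n+1$ cells, and $\Ac''$ by splitting only $B_1$ into $n+1$ cells. By the first part, $h=Tf-\rho_nf$ lies in $\Pc_{n-1}(\Ac')\cap\Pc_{n-1}(\Ac'')$. The two polynomials representing $h$ agree on the simplex of the common refinement. The second does not depend on how the mass of $B_0$ is divided, so neither does the first. Evaluating the first at the equal division shows that $h\in\Pc_{n-1}(\Bc)$.

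This holds for every $n$, so $T$ preserves every $\Pc_k(\Bc)$. Being self-adjoint, it preserves $\Hc_n(\Bc)$. Thus $h\in\Hc_n(\Bc)\cap\Pc_{n-1}(\Bc)=\{0\}$.
\end{proof}

\subsection{Regression properties of the margin}

For $k\ge1$, say that $\Pi$ has property $(R_k)$ if
\[
\E\Big[\prod_{j=1}^k\tp(C_j)\ \Big|\ \tp(\Bc)\Big]=\frac{\E\prod_{j=1}^k\tp(C_j)}{\E[\tp(B)^k]}\ \tp(B)^k
\]
whenever $B$ is a cell of a partition $\Bc$ and $C_1,\dots,C_k$ are measurable subsets of $B$. This is a weak form of neutrality, which is known to characterise Dirichlet laws \cite{Fa73,BW07}. For $k\le2$ it is also related to the quadratic harness property \cite{BMW07}.

A Dirichlet process has $(R_k)$ for all $k$, because the vector of ratios $\tp(C_j)/\tp(B)$ is independent of $\tp(\Bc)$. A species sampling model has $(R_1)$: condition on $(W_j)$ and on the cells containing the $Z_j$. The next lemma shows that each strict decrease of the correlation sequence imposes one of these properties on the margin.

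\begin{lem}\label{lem:gap}
If a canonically correlated pair with margins $\Pi$ has $\rho_k>\rho_{k+1}$ for some $k\ge1$, then $\Pi$ has property $(R_k)$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:mono} and~\ref{lem:eigen}, $f=\prod_{j\le k}\tp(C_j)$ is a sum of eigenfunctions of $T$ with eigenvalues at least $\rho_k$. For $n>k$ the eigenvalue on $\Hc_n(\Bc)$ is smaller than $\rho_k$, so $f\perp\Hc_n(\Bc)$. Hence $E_\Bc f$ is a polynomial of degree at most $k$ in $x_1,\dots,x_d$. Label the cells so that $B=B_1$. Then $0\le E_\Bc f\le x_1^k$ on the simplex. So $E_\Bc f$ is divisible by $x_1^k$, and is a constant multiple of it. Taking expectations identifies the constant.
\end{proof}

\begin{lem}\label{lem:ssm}
If $\Pi$ has property $(R_1)$, it is a species sampling model.
\end{lem}

\begin{proof}
Fix $n\ge1$ and a partition into more than $n+1$ cells of equal $P_0$-measure. Consider the monomials of degree $n$ in all the cell masses, $x_0$ included. We show that their expectations are invariant under permutations of the cells. The proof is by downward induction on the number $s\le n$ of variables in the monomial.

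Write such a monomial as $x_i^kG$, where $k\ge1$ and $G$ does not involve $x_i$. Let $x_j$ be a variable that does not occur in it. Property $(R_1)$, for the partition in which cells $i$ and $j$ are merged, gives
\[
\E\big[(x_i-x_j)(x_i+x_j)^{k-1}G\big]=0.
\]
By antisymmetry, $(x_i-x_j)(x_i+x_j)^{k-1}$ equals $x_i^k-x_j^k$ plus a combination of the differences $x_i^lx_j^{k-l}-x_i^{k-l}x_j^l$ with $0<l<k$. If $s=n$, then $k=1$ and there are no such differences. If $s<n$, their products with $G$ involve $s+1$ variables, and have zero mean by induction. Hence $\E[x_i^kG]=\E[x_j^kG]$. So an exponent can be moved to an unused cell. An unused cell always exists, and these moves generate all rearrangements. This completes the induction.

Any partition into cells of equal measure can be refined by splitting each cell into the same large number of equal parts. Its moments of every degree are therefore permutation invariant, and its masses are exchangeable. Identify $(\Xc,P_0)$ with the unit interval under Lebesgue measure. Then $\tp$ has exchangeable increments. By Kallenberg's representation theorem \cite[Chapter~1]{K05}, a random probability measure on $[0,1]$ with exchangeable increments has the form \eqref{eq:ssm}.
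\end{proof}

For a species sampling model, expanding \eqref{eq:ssm} shows that there are constants $\kappa_n$ with
\begin{equation}\label{eq:kappa}
\E\prod_{i=1}^n\tp(A_i)=\kappa_n\prod_{i=1}^nP_0(A_i)\qquad\text{for disjoint }A_1,\dots,A_n.
\end{equation}
Applying this to $B$ and its complement gives
\begin{equation}\label{eq:second}
\E[\tp(B)^2]=\kappa_2P_0(B)^2+(1-\kappa_2)P_0(B).
\end{equation}
Assumption (S) implies $0<\kappa_2<1$.

\begin{lem}\label{lem:dir}
If $\Pi$ has properties $(R_1)$ and $(R_2)$, it is a Dirichlet process.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ssm}, \eqref{eq:kappa} and \eqref{eq:second} hold. Define $c>0$ by $\kappa_2=c/(c+1)$, and let $\tp\,'$ be a Dirichlet process with parameter $cP_0$. Its constants are $\kappa_n'=c^n/(c)_n$, so $\kappa_2'=\kappa_2$. Fix $n$. We claim that
\begin{equation}\label{eq:prop}
\E\prod_{i=1}^s\tp(A_i)^{n_i}=\frac{\kappa_n}{\kappa_n'}\ \E\prod_{i=1}^s\tp\,'(A_i)^{n_i}
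\end{equation}
for all disjoint sets $A_i$ of positive measure and all exponents $n_i\ge1$ with sum $n$.

Again we use downward induction on $s$. The case $s=n$ is \eqref{eq:kappa}. If $s<n$, we may assume that $n_1\ge2$. Split $A_1$ into sets $C,C'$ of positive measure, and put $G=\prod_{i\ge2}\tp(A_i)^{n_i}$. By $(R_2)$, or trivially if $A_1=\Xc$,
\[
\E[\tp(A_1)^{n_1}G]=\frac{\E[\tp(A_1)^2]}{\E[\tp(C)\tp(C')]}\ \E\big[\tp(C)\tp(C')\{\tp(C)+\tp(C')\}^{n_1-2}G\big].
\]
The same identity holds for $\tp\,'$, with the same prefactor by \eqref{eq:kappa} and \eqref{eq:second}. The last expectation is a sum of moments of degree $n$ involving $s+1$ sets. This proves \eqref{eq:prop}.

Taking $s=1$ and $A_1=\Xc$ in \eqref{eq:prop} gives $\kappa_n=\kappa_n'$. So $\tp$ and $\tp\,'$ have the same moments, and hence the same law.
\end{proof}

\subsection{Mixtures of posterior couplings}

Algorithm A.1 has a version for any prior. For the Dirichlet process see \cite{WM03}.

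\medskip
\textsc{Algorithm A.2}
\begin{enumerate}
\item[\texttt{(0)}] Fix a probability distribution $q$ on $\Zb$.
\item[\texttt{(i)}] Draw $M$ from $q$ and, independently, $\tp_1$ from $\Pi$.
\item[\texttt{(ii)}] If $M=\infty$, set $\tp_2=\tp_1$.
\item[\texttt{(iii)}] If $M<\infty$, draw $X_1,\dots,X_M$ independently from $\tp_1$. Then draw $\tp_2$ from the posterior distribution $\Pi(\,\cdot\mid X_1,\dots,X_M)$.
\end{enumerate}

The resulting pair is exchangeable with margins $\Pi$. Its operator is $\sum_mq_mT_m$, where $T_m$ now denotes the operator on $L^2(\Pi)$ obtained when $M=m$.

\begin{thm}\label{thm:main}
Let $\Pi$ satisfy {\rm(S)}, and let $I(\Pi)$ be as in \eqref{eq:I}. A pair with margins $\Pi$ is in canonical correlation if and only if its law is generated by Algorithm A.2 with some $q$ concentrated on $I(\Pi)$. This $q$ is unique. The correlations are $\rho_{\bm n}(\Ac)=\rho_{|\bm n|}$, where:
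\begin{enumerate}
\item[(a)] for the Dirichlet process with parameter $cP_0$, $\rho_n=q_\infty+\sum_{n\le m<\infty}q_m\,m_{[n]}/(c+m)_n$;
\item[(b)] for any other species sampling model, $\rho_1=q_\infty+(1-\kappa_2)q_1$ and $\rho_n=q_\infty$ for $n\ge2$;
\item[(c)] for all remaining priors, $\rho_n=q_\infty$ for $n\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Sufficiency.} It is enough to check that each $T_m$, $m\in I(\Pi)$, acts on $\Hc_n(\Ac)$ as the stated scalar. This is clear for $m=0$ and $m=\infty$. For the Dirichlet process the posterior has parameter $cP_0+\sum_i\delta_{X_i}$ \cite{F73}. So $T_m$ acts on $L^2(\Ac)$ as the operator of Algorithm A.1 with $\alpha_i=cP_0(A_i)$, and Lemma~\ref{lem:gibbs} applies.

For a species sampling model, let $F\in L^2(\Ac)$ and $C\subset A_i$. By $(R_1)$,
\[
\E[F\,\mathbf 1_C(X_1)]=\E[F\,\tp(C)]=P_0(C)\,\frac{\E[Fx_i]}{P_0(A_i)}.
\]
So the posterior mean of $F$ given $X_1$ is constant on each cell, and
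\begin{equation}\label{eq:T1}
T_1F=\sum_{i=0}^d\frac{\E[Fx_i]}{P_0(A_i)}\,x_i.
\end{equation}
Hence $T_1$ vanishes on $\Hc_n(\Ac)$ for $n\ge2$. By \eqref{eq:kappa} and \eqref{eq:second}, $T_1x_j=\kappa_2P_0(A_j)+(1-\kappa_2)x_j$. So $T_1=(1-\kappa_2)\Id$ on $\Hc_1(\Ac)$.

\emph{Necessity.} Let the pair be in canonical correlation. By Lemma~\ref{lem:eigen}, $T=\rho_n\Id$ on every $\Hc_n(\Ac)$, and these spaces span a dense subspace of $L^2(\Pi)$. It therefore suffices to show that $\rho$ has the stated form. If $\Pi$ is a Dirichlet process, this is Theorem~\ref{thm:alld}.

Suppose that $\Pi$ is not a Dirichlet process. If $\rho_2>\rho_3$, then also $\rho_1>\rho_2$ by Lemma~\ref{lem:mono}, and Lemmas~\ref{lem:gap} and~\ref{lem:dir} give a contradiction. So $\rho_2=\rho_3$, and then $\rho_n=\rho_2$ for all $n\ge2$. If $\rho_1=\rho_2$, take $q_\infty=\rho_1$ and $q_0=1-\rho_1$.

If $\rho_1>\rho_2$, then $\Pi$ is a species sampling model by Lemmas~\ref{lem:gap} and~\ref{lem:ssm}. Comparing eigenvalues gives $T=q_0T_0+q_1T_1+q_\infty\Id$, where
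\[
q_\infty=\rho_2\ge0,\qquad q_1=\frac{\rho_1-\rho_2}{1-\kappa_2}>0,\qquad q_0=1-q_1-q_\infty.
\]
It remains to show that $q_0\ge0$. Take $A$ with $P_0(A)=1/2$ and let $0<\ep<1/2$. Let $F$ and $G$ be the indicators of the disjoint events $\{\tp(A)<\ep\}$ and $\{\tp(A)>1-\ep\}$. Both have positive probability by (S). Formula \eqref{eq:T1} gives
\[
0\le\langle F,TG\rangle\le(q_0+4\ep q_1)\,\E F\ \E G.
\]
Dividing by $\E F\,\E G$ and letting $\ep\to0$ yields $q_0\ge0$.

\emph{Uniqueness.} In case (a) this follows from Lemma~\ref{lem:det}. In cases (b) and (c), $q$ is determined by $\rho_1$ and $\rho_2$.
\end{proof}

\subsection{Consistency under merging of types}

Call a pair \emph{projective} if, for every partition $\Ac$, $\tp_2(\Ac)$ and $\tp_1$ are conditionally independent given $\tp_1(\Ac)$, and the same holds with the indices exchanged. Equivalently, $T$ and its adjoint $T^*$ preserve every $L^2(\Ac)$. Consider the following strengthening of (S):
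\begin{itemize}
\item[(D)] $P_0$ is non-atomic and, for every partition $\Ac$, $\tp(\Ac)$ has an almost everywhere positive Lebesgue density on $\Delta_{d(\Ac)}$.
\end{itemize}

\begin{thm}\label{thm:local}
Under {\rm(D)}, a pair with margins $\Pi$ is projective if and only if it is in canonical correlation. Theorem~\ref{thm:main} thus describes all projective pairs.
\end{thm}

\begin{proof}
A canonically correlated pair is projective by Lemma~\ref{lem:eigen}. For the converse we use finite differences, as in the classical proof of the Darmois--Skitovich theorem.

Fix $\Ac$ and $\bm n$. Then $T\bm x^{\bm n}=h(x_1,\dots,x_d)$ for a bounded measurable $h$. Split $A_1$ into $k=n_1+1$ cells $C_1,\dots,C_k$ with masses $z_1,\dots,z_k$. For $S\subset\{1,\dots,k\}$ put $z_S=\sum_{j\in S}z_j$. A difference of order $k$ annihilates polynomials of degree $n_1$, so
\[
\sum_S(-1)^{|S|}\,z_S^{n_1}x_2^{n_2}\cdots x_d^{n_d}=0.
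\]
Apply $T$, and use projectivity for the partition generated by $\bigcup_{j\in S}C_j,A_2,\dots,A_d$. This gives
\[
\sum_S(-1)^{|S|}\,h_S(z_S,x_2,\dots,x_d)=0,
\]
with bounded measurable $h_S$ and $h_{\{1,\dots,k\}}=h$. By (D), this identity holds Lebesgue almost everywhere on the open simplex with coordinates $z_1,\dots,z_k,x_2,\dots,x_d$.

Now apply $\partial_{z_1}\cdots\partial_{z_k}$ in the sense of distributions. Each term with $S\ne\{1,\dots,k\}$ is free of some $z_j$ and disappears. Hence $\partial_1^{n_1+1}h=0$. In the same way $\partial_i^{n_i+1}h=0$ for every $i$. So $h$ agrees almost everywhere, and hence almost surely, with a polynomial of degree at most $n_i$ in each $x_i$.

It follows that the matrix of $T_\Ac$ in the basis $\{Q_{\bm n}^\Ac\}$ is upper triangular. The same argument applies to $T^*$, so the matrix is diagonal.
\end{proof}

\section{Illustrations}

\subsection{Normalised gamma pairs}

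Consider the gamma pair $(\widetilde\mu_1,\widetilde\mu_2)$ with correlations $z^{|\bm n|}$, $0<z<1$, from \cite[Section~5.1]{SL16}. By \cite{EG93b} it can be generated as follows. Draw a Poisson number $M$ of observations from $\widetilde\mu_1/\widetilde\mu_1(\Xc)$, with mean $z\widetilde\mu_1(\Xc)/(1-z)$. Then take for $\widetilde\mu_2$ a gamma measure with parameter $cP_0+\sum_i\delta_{X_i}$ and scale $1-z$. The total mass of $\widetilde\mu_1$ is independent of its normalisation. So the normalised pair is that of Algorithm A.2 with the negative binomial weights $q_m=(c)_mz^m(1-z)^c/m!$.

\subsection{Shared atoms}

In Algorithm A.2 with a Dirichlet prior, suppose $M<\infty$. Given the observations, $\tp_1$ and $\tp_2$ are independent draws from the posterior. Since $P_0$ is non-atomic, their only common atoms are $X_1,\dots,X_M$. Theorem~\ref{thm:main} therefore gives the following.

\begin{cor}
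Two Dirichlet processes in canonical correlation, with non-atomic base measure, almost surely either coincide or have finitely many atoms in common.
\end{cor}

The gamma pair $(\mu_0+\mu_1,\mu_0+\mu_2)$ with independent nonzero components is in canonical correlation \cite[Section~5.4]{SL16}. Its normalisation is the dependent Dirichlet prior of \cite{LNP14}. The two normalised measures are distinct and share infinitely many atoms. They are therefore neither canonically correlated nor projective.

\subsection{Pitman--Yor processes and priors on densities}

A Pitman--Yor process with positive discount parameter is a normalised stable random measure under an equivalent change of measure \cite{PY97}. The same is true of a normalised generalised gamma process with positive index. One-sided stable laws have positive densities on $(0,\infty)$, so these priors satisfy (D) when $P_0$ is non-atomic. They fall under case (b) of Theorem~\ref{thm:main}. Their projective couplings form a triangle, whose vertices are independence, one shared observation, and equality.

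A prior satisfying (S) that is concentrated on non-atomic measures falls under case (c). Its only canonically correlated pairs are mixtures of independence and equality.

\section{Markov processes of probability measures with canonical correlations}

Let $(\tp_t)_{t\ge0}$ be a stationary Markov process whose marginal law $\Pi$ satisfies (S). We assume throughout that its transition semigroup $(S_t)$ is strongly continuous on $L^2(\Pi)$. As in \cite{SL16}, the process has \emph{canonical autocorrelations} if $(\tp_0,\tp_t)$ is in canonical correlation for every $t$. It is then reversible.

For the Dirichlet process with parameter $cP_0$, the standard example is the Fleming--Viot process with parent-independent mutation. Its generator $\Lc^{FV}$ acts on polynomials in $\tp(\Ac)$ as the Wright--Fisher operator
\[
\frac12\sum_{i,j}x_i(\delta_{ij}-x_j)\,\partial_i\partial_j+\frac c2\sum_i(P_0(A_i)-x_i)\,\partial_i,
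\]
and equals $-\frac12n(n+c-1)\Id$ on $\Hc_n(\Ac)$, see \cite{EG93a,GS10}. We obtain all other examples from Theorem~\ref{thm:main} by Bochner's compactness method \cite{B54}.

\begin{thm}\label{thm:markov}
The process has canonical autocorrelations if and only if its generator is given on every $\Pc_n(\Ac)$ by
\begin{equation}\label{eq:gen}
\Lc=\sigma\Lc^{FV}+\sum_{m\in I(\Pi),\ m<\infty}\nu_m(T_m-\Id),
\end{equation}
where $\sigma\ge0$, $\nu_m\ge0$, $\sum_m\nu_m/(m+1)<\infty$, and $\sigma=0$ unless $\Pi$ is a Dirichlet process. The coefficients are unique, and every such choice occurs. In the Dirichlet case $\rho_n(t)=e^{-t\lambda_n}$, with
\begin{equation}\label{eq:LK}
\lambda_n=\frac\sigma2\,n(n+c-1)+\sum_{m=0}^\infty\nu_m\Big(1-\frac{m_{[n]}}{(c+m)_n}\Big).
\end{equation}
\end{thm}

\begin{proof}
The operator \eqref{eq:gen} is scalar on each $\Hc_n(\Ac)$, which proves sufficiency.

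Conversely, Theorem~\ref{thm:main} gives $S_t=\sum_mq_m(t)T_m$. The semigroup property and strong continuity give $\rho_n(t)=e^{-t\lambda_n}$ with $0\le\lambda_n<\infty$. Together with \eqref{eq:gen} we shall prove that
\begin{equation}\label{eq:rate}
q_m(t)/t\to\nu_m\quad\text{as }t\downarrow0,\qquad m<\infty.
\end{equation}
If $\Pi$ is not a Dirichlet process, the weights $q_0(t)$ and $q_1(t)$ are nonnegative affine functions of $\rho_1(t)$ and $\rho_2(t)$, and they vanish at $t=0$. Differentiating at zero gives \eqref{eq:gen} and \eqref{eq:rate}, and $\lambda_1,\lambda_2$ determine the coefficients.

In the Dirichlet case define measures on $\Zb$ by
\[
\eta_t=\sum_{m<\infty}\frac{q_m(t)}{t(c+m)}\,\delta_m.
\]
Then $\int g_n\,d\eta_t=(1-e^{-t\lambda_n})/t\to\lambda_n$. Since $g_1\equiv c$, the total masses are bounded. By compactness and Lemma~\ref{lem:det}, $\eta_t$ converges weakly to the unique finite measure $\eta$ with $\int g_n\,d\eta=\lambda_n$ for all $n\ge1$. Put $\sigma=2\eta(\{\infty\})$ and $\nu_m=(c+m)\eta(\{m\})$. This gives \eqref{eq:LK}, hence \eqref{eq:gen}, as well as \eqref{eq:rate} and uniqueness.

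It remains to prove existence. If $\sigma=0$ and $\nu$ has finite support, \eqref{eq:gen} is the bounded generator of a jump process with stationary law $\Pi$. This covers all priors other than the Dirichlet process. In the Dirichlet case, approximate the measure $\eta$ associated with $(\sigma,\nu)$ weakly by finitely supported measures on $\Z_+$. This exhibits $(e^{-t\lambda_n})_n$ as a pointwise limit of sequences of the form in Theorem~\ref{thm:alld}(c). By compactness of $\Zb$ it has that form too, with some weights $q(t)$. The operators $\sum_mq_m(t)T_m$ are given by Markov kernels preserving $\Pi$. Their eigenvalues show that they form a strongly continuous semigroup. Kolmogorov's extension theorem provides the process.
\end{proof}

\begin{rmk}
For gamma margins, the processes found in \cite{SL16} are all subordinates of one diffusion. The Dirichlet analogue is false. A subordinated Fleming--Viot process has $\lambda_n=\psi(n(n+c-1)/2)$, and a Laplace exponent $\psi$ is either constant or strictly increasing on $(0,\infty)$. But $\Lc=T_m-\Id$, for $m\ge1$, has $\lambda_m<\lambda_{m+1}=\lambda_{m+2}$. Note also that each jump in \eqref{eq:gen} resamples old types and introduces new ones simultaneously. These processes thus lie outside the $\Xi$-Fleming--Viot class shown to be irreversible in \cite{LLXZ13}.
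\end{rmk}

\begin{cor}\label{cor:lump}
Assume {\rm(D)}. The following are equivalent:
\begin{enumerate}
\item[(a)] $(\tp_t)$ is reversible and, for every partition $\Ac$, $(\tp_t(\Ac))$ is Markov in its own filtration;
\item[(b)] the generator has the form \eqref{eq:gen}.
\end{enumerate}
\end{cor}

\begin{proof}
Under (b), $S_t$ is self-adjoint and preserves every $L^2(\Ac)$, which gives (a). For the converse we use an observation that goes back to \cite{BR58} for finite chains. Under (a), the operators $E_\Ac S_t$ form a self-adjoint semigroup on $L^2(\Ac)$. So for $f\in L^2(\Ac)$,
\[
\|S_tf\|^2=\langle f,S_{2t}f\rangle=\langle f,(E_\Ac S_t)^2f\rangle=\|E_\Ac S_tf\|^2.
\]
Hence $S_tf\in L^2(\Ac)$, and $(\tp_0,\tp_t)$ is projective. Theorems~\ref{thm:local} and~\ref{thm:markov} give (b).
\end{proof}

Our last result characterises the Dirichlet process and the Fleming--Viot process together.

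\begin{thm}
Let $(\tp_t)$ have canonical autocorrelations and a nonzero generator. Suppose that $t\mapsto\tp_t(A)$ has a continuous modification for one set $A$ with $0<P_0(A)<1$. Then $\Pi$ is a Dirichlet process, and $(\tp_t)$ is the associated Fleming--Viot process run at a constant speed.
\end{thm}

\begin{proof}
Let $V_t$ be the continuous modification, and put $x=\tp(A)$. The generator maps $x$ and $x^2$ to polynomials in $x$. So $V$ is a continuous semimartingale with bounded drift $\Lc x$ and bounded quadratic variation rate $\Lc x^2-2x\Lc x$. The Burkholder--Davis--Gundy inequality gives $\E(V_t-V_0)^4=O(t^2)$ as $t\downarrow0$.

On the other hand, $\E(V_t-V_0)^4\ge q_m(t)\beta_m$ for each finite $m\in I(\Pi)$. Here $\beta_m$ is the fourth moment of $\tp_2(A)-\tp_1(A)$ in Algorithm A.2 given $M=m$. By \eqref{eq:xi} or \eqref{eq:T1}, or by independence if $m=0$, the pair $(\tp_1(A),\tp_2(A))$ has a density with respect to the product of its margins that is positive on $(0,1)^2$. So $\beta_m>0$ by (S), and \eqref{eq:rate} gives $\nu_m=0$. Since $\Lc\ne0$, we must have $\sigma>0$. By Theorem~\ref{thm:markov}, $\Pi$ is a Dirichlet process and $\Lc=\sigma\Lc^{FV}$.
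\end{proof}

\end{document}
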